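\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Pn}{\mathrm{P}^n_U}
\newcommand{\Vn}{V^n}
\newcommand{\Vinf}{V^\infty}
\newcommand{\supn}{\operatorname{sup}^n}
\newcommand{\supinf}{\operatorname{sup}^\infty}
\newcommand{\Node}{\mathrm{Node}}
\newcommand{\node}{\operatorname{node}}
\newcommand{\istrunc}{\operatorname{is-trunc}}
\newcommand{\isit}{\operatorname{is-it}}
\newcommand{\fib}{\operatorname{fiber}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\funext}{\operatorname{funext}}
\newcommand{\refl}{\operatorname{refl}}

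\title{A Short Proof that the Iterative Hierarchy is Initial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Univalent material set theory has a standard model $\Vn$ at each type level $n$.
Gylterud and Stenholm proved that $\Vn$ is the initial algebra of the
non-polynomial functor $\Pn$, a higher analogue of the powerset functor. We give
a simpler proof of this theorem, for all $n$ and with no restriction on the type
level of the target algebra.

The proof presents $\Vn$ by a constructor whose induction principle computes
definitionally. Two applications of this principle show that the type of
homomorphisms out of $\Vn$ is a retract of a singleton. Paths between
homomorphisms never have to be described, and the only path algebra in the
argument is the cancellation $(p\cdot q)\cdot q^{-1}=p$. The proof of
contractibility uses neither univalence nor any property of images.
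\end{abstract}

\section{Introduction}

\emph{Iterative sets} are well-founded trees in which no subtree occurs twice
immediately below the same node. Gylterud \cite{gylterud-iterative} defined them
in homotopy type theory (HoTT) as a subtype of Aczel's type of trees
\cite{aczel}. In \emph{Univalent Material Set Theory} \cite{umst}, Gylterud and
Stenholm relax the condition, asking only that the occurrences of each subtree
form an $(n-1)$-type. This gives a type $\Vn$ for every $n:\mathbb{N}$. Their
main theorem says that $\Vn$ is the initial algebra of the functor $\Pn$, which
sends $X$ to the type of $(n-1)$-truncated maps from small types into $X$. The
purpose of this paper is to prove that theorem more simply.

There are two difficulties. The first is that the algebra map $\supn$ is not a
constructor, so that an induction principle for it has to be derived. In
\cite{umst} one inverts $\supn$, defines an eliminator by transport along the
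inverse law, and proves its computation rule by equivalence induction. The second
is that a homomorphism is a pair $(\varphi,\alpha)$, in which the witness
$\alpha$ of the recursion equation is proper data. In \cite{umst} one
characterises the paths between such pairs by the structure identity principle,
and then constructs the path between paths which the characterisation asks for.

Let us see informally why both can be avoided. The first difficulty comes from a
small mismatch. An argument of $\supn$ carries a proof that a map into $\Vn$ is
truncated, while an element of $\Vn$ stores a proof that the underlying map into
trees is truncated. If we use the latter condition in both places, we get a
constructor for which induction computes definitionally. The two conditions are
equivalent, and we need to pass between them only at the very end.

For the second difficulty, let $r$ be the function defined by recursion, and
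consider the usual inductive proof that a homomorphism $(\varphi,\alpha)$ agrees
with $r$. It produces a homotopy $\varepsilon:\varphi\sim r$. The value of
$\varepsilon$ at a node is $\alpha$ at that node, followed by a path which depends
only on the values of $\varepsilon$ at the children. So \emph{$\alpha$ can be read
off from $\varepsilon$}. This makes the type of pairs $(\varphi,\alpha)$ a retract
of the type of pairs $(\varphi,\varepsilon)$, which is contractible. A retraction
of this kind was used by Escard\'o \cite{escardo} for the universal property of
the natural numbers, and we take the idea from there.

\subsection{Contributions}

\begin{itemize}
\item An induction principle for $\Vn$ with a definitional computation rule
  (Lemma \ref{induction}).
\item A proof by retraction that every dependent recursion equation on $\Vn$ has a
  contractible type of solutions (Proposition \ref{unique}).
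\item The initiality theorem of \cite[Section 6.3]{umst}, as an instance of this
  (Theorem \ref{initial}).
\item The fixed-point property and the elimination principle for $\supn$, the
  latter with uniqueness added (Corollaries \ref{fixed} and \ref{elim}). In
  \cite{umst} these are steps towards initiality. Here they are by-products.
\end{itemize}

We take the definitions from \cite{umst}, but none of its results are used in our
proofs. The arguments below have not been checked in a proof assistant.

\subsection{Notation and universes}

The type theory is that of \cite{umst}. There are cumulative univalent universes
$U:\Type$, closed under the usual type formers, and we have W-types and function
extensionality. As in \cite{umst} and in Agda, the $\eta$-rules for $\Pi$-types
and $\Sigma$-types hold definitionally. We write $\equiv$ for definitional
equality, $\pi_0$ and $\pi_1$ for the projections, $p\cdot q$ for the path $p$
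followed by $q$, and $\fib f\,y$ for $\sum_{x}f\,x=y$. The map $\funext$ turns a
homotopy $f\sim g$ into a path $f=g$.

Fix $n:\mathbb{N}$. We call a map $f$ \textbf{truncated} if all its fibers are
$(n-1)$-types, and write $\istrunc f$ for this proposition. Besides the basic
closure properties of type levels \cite[Section 7.1]{hottbook}, we use three
standard facts.

\begin{itemize}
\item[(F1)] A retract of a contractible type is contractible. Singletons
  $\sum_y y=a$ are contractible, and hence by function extensionality so is
  $\sum_\varphi\varphi\sim r$, for any dependent function $r$
  \cite[Section 3.11]{hottbook}.
\item[(F2)] A fiberwise equivalence induces an equivalence of total spaces
  \cite[Theorem 4.7.7]{hottbook}.
\item[(F3)] If $e:S\to T$ is an equivalence and $C$ is a family over $T$, then
  precomposition $\prod_{u:T}C\,u\to\prod_{t:S}C\,(e\,t)$ is an equivalence
  \cite[Section 13.4]{rijke-intro}.
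\end{itemize}

\section{The functor \texorpdfstring{$\Pn$}{Pn}}

This section recalls from \cite[Section 4]{umst} what is needed to state the
theorem.

\begin{definition}
For $X:\Type$, let
\[
  \Pn X := \sum_{A:U}\ \sum_{f:A\to X}\istrunc f .
\]
\end{definition}

A type is \textbf{essentially $U$-small}, or \textbf{$0$-locally $U$-small}, if it
is equivalent to a type in $U$. It is \textbf{$(j+1)$-locally $U$-small} if its
identity types are $j$-locally $U$-small. When $X$ is $(n+1)$-locally $U$-small,
the setting of \cite{umst} provides, for every $A:U$ and $g:A\to X$, an element
\[
  \im g:\Pn X ,
\]
namely a small $(n-1)$-image of $g$ together with its inclusion into $X$ (see also
\cite{rijke-join,christensen}). The action of $\Pn$ on a map $\varphi:Y\to X$ is
\[
  \Pn\varphi\,(A,f,p) := \im(\varphi\circ f).
\]

\begin{definition}
A \textbf{$\Pn$-algebra} is an $(n+1)$-locally $U$-small type $X$ with a map
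$m:\Pn X\to X$. The type of \textbf{homomorphisms} from an algebra $(Y,l)$ to an
algebra $(X,m)$ is
\[
  \sum_{\varphi:Y\to X}\ \prod_{t:\Pn Y}\varphi\,(l\,t)=m\,(\Pn\varphi\,t).
\]
\end{definition}

\noindent\textbf{Remark:} Images occur only in the statement of the theorem. In
the proof, $\im$ could be any function of type
$\prod_{A:U}(A\to X)\to\Pn X$.

\section{The initial \texorpdfstring{$\Pn$}{Pn}-algebra}

We first define $\Vn$ and write its algebra map as an equivalence followed by a
constructor. We then prove induction for the constructor, and deduce initiality.

\subsection{The iterative hierarchy}

Let $\Vinf:=\mathrm{W}_{A:U}A$ be Aczel's type of trees. Its constructor gives a
tree $\supinf(A,g)$ for each $A:U$ and $g:A\to\Vinf$.

\begin{definition}[{\cite[Section 6.1]{umst}}]
Define $\isit:\Vinf\to\Type$ recursively by
\[
  \isit(\supinf(A,g)) := \istrunc g\times\prod_{a:A}\isit(g\,a),
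\]
and let $\Vn:=\sum_{w:\Vinf}\isit w$.
\end{definition}

Propositions are closed under products, so by induction on $w$ each $\isit w$ is a
proposition.

\begin{lemma}\label{trunc}
A map $f:A\to\Vn$ is truncated if and only if $\pi_0\circ f:A\to\Vinf$ is
truncated.
\end{lemma}

\begin{proof}
For $w:\Vinf$, describing paths in $\Vn$ as pairs of paths and then contracting a
singleton gives
\[
  \sum_{i:\isit w}\fib f\,(w,i)
  \;\simeq\;\sum_{a:A}\ \sum_{p:\pi_0(f\,a)=w}\ \sum_{i:\isit w}
     \tr_p(\pi_1(f\,a))=i
  \;\simeq\;\fib(\pi_0\circ f)\,w .
\]
If $f$ is truncated, the left-hand side is a sum of $(n-1)$-types over a
proposition, and so is an $(n-1)$-type, since $n-1\geq-1$. Conversely, given
$(w,i):\Vn$, the type $\isit w$ is contractible, and the left-hand side is
equivalent to $\fib f\,(w,i)$. So this fiber is an $(n-1)$-type if $\pi_0\circ f$
is truncated.
\end{proof}

\begin{definition}
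Define the type of \textbf{nodes} and the map $\node:\Node\to\Vn$ by
\begin{align*}
  \Node &:= \sum_{A:U}\ \sum_{f:A\to\Vn}\istrunc(\pi_0\circ f),\\
  \node(A,f,p) &:= \bigl(\supinf(A,\pi_0\circ f),\,(p,\pi_1\circ f)\bigr).
\end{align*}
Let $e:\Pn\Vn\to\Node$ be the map which keeps $A$ and $f$ and applies Lemma
\ref{trunc} to the third component, and let $\supn:=\node\circ e$.
\end{definition}

This is the map $\supn$ of \cite{umst}. The third components of $\Pn\Vn$ and
$\Node$ are logically equivalent propositions, so \emph{$e$ is an equivalence} by
(F2).

\medskip
\noindent\textbf{Notation:} For $t\equiv(A,f,p)$ in either $\Node$ or $\Pn\Vn$ we
write $\overline{t}:=A$ and $\widetilde{t}:=f$. Thus
$\overline{e\,t}\equiv\overline{t}$ and $\widetilde{e\,t}\equiv\widetilde{t}$.

\medskip
For $(\Vn,\supn)$ to count as an algebra, its carrier must meet the size
condition. This is due to Gylterud \cite{gylterud-multisets} in the case of
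$\Vinf$, and we include the argument for completeness. It is the only proof in
this paper which uses univalence, and it plays no part in showing
contractibility.

\begin{proposition}\label{small}
The type $\Vn$ is $j$-locally $U$-small for every $j\geq1$. In particular,
$(\Vn,\supn)$ is a $\Pn$-algebra.
\end{proposition}

\begin{proof}
We show by induction on $v:\Vinf$ that $v=w$ is essentially $U$-small for all
$w:\Vinf$. The constructor of a W-type is an equivalence, so univalence and
function extensionality give
\[
  \bigl(\supinf(A,f)=\supinf(B,g)\bigr)
  \;\simeq\;\bigl((A,f)=(B,g)\bigr)
  \;\simeq\;\sum_{u:A\simeq B}\ \prod_{a:A}f\,a=g\,(u\,a).
\]
The last type is essentially $U$-small by the induction hypothesis. As $\Vn$ is a
subtype of $\Vinf$, this settles $j=1$. The other cases follow because the
identity types of an essentially $U$-small type are again essentially $U$-small.
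\end{proof}

\subsection{Induction principle for \texorpdfstring{$\Vn$}{Vn}}

\begin{definition}
A \textbf{step} for a family $B:\Vn\to\Type$ is a function
\[
  s:\prod_{t:\Node}\Bigl(\prod_{a:\overline{t}}B\,(\widetilde{t}\,a)\Bigr)
     \to B\,(\node t).
\]
\end{definition}

\begin{lemma}[Induction]\label{induction}
For every step $s$ for $B$ there is a function $r:\prod_{x:\Vn}B\,x$ such that
$r\,(\node t)\equiv s\,t\,(r\circ\widetilde{t}\,)$ for all $t:\Node$.
\end{lemma}

\begin{proof}
Define $r':\prod_{w:\Vinf}\prod_{i:\isit w}B\,(w,i)$ by induction on $w$:
\[
  r'\,(\supinf(A,g))\,(p,u)
   := s\,\bigl(A,\,\lambda a.(g\,a,u\,a),\,p\bigr)\,
        \bigl(\lambda a.\,r'\,(g\,a)\,(u\,a)\bigr).
\]
This is well typed, as
$\node(A,\lambda a.(g\,a,u\,a),p)\equiv(\supinf(A,g),(p,u))$. Put
$r\,x:=r'\,(\pi_0\,x)\,(\pi_1\,x)$. To compute $r\,(\node(A,f,p))$ we take
$g:=\pi_0\circ f$ and $u:=\pi_1\circ f$ in the clause above. Then
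$\lambda a.(g\,a,u\,a)\equiv f$ by the $\eta$-rules, and the right-hand side is
$s\,(A,f,p)\,(r\circ f)$.
\end{proof}

\subsection{Initiality of \texorpdfstring{$\Vn$}{Vn}}

The next proposition says that the function in Lemma \ref{induction} is unique,
together with the proof of its defining equation.

\begin{proposition}\label{unique}
Let $s$ be a step for $B$. For $\varphi:\prod_{x:\Vn}B\,x$, let
\[
  E\,\varphi := \prod_{t:\Node}\varphi\,(\node t)=s\,t\,(\varphi\circ\widetilde{t}\,).
\]
Then $\sum_\varphi E\,\varphi$ is contractible.
\end{proposition}

\begin{proof}
Let $r$ be given by Lemma \ref{induction}, and fix $\varphi$. We show that
$E\,\varphi$ is a retract of $\varphi\sim r$. For $t:\Node$ and
$h:\varphi\circ\widetilde{t}\sim r\circ\widetilde{t}$, we have the path
\[
  q\,t\,h := \ap_{s\,t}(\funext h)
  \;:\; s\,t\,(\varphi\circ\widetilde{t}\,)=r\,(\node t),
\]
since $r\,(\node t)\equiv s\,t\,(r\circ\widetilde{t}\,)$.

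Given $\alpha:E\,\varphi$, apply Lemma \ref{induction} to the family
$\lambda x.\,(\varphi\,x=r\,x)$ and the step
$\lambda t\,h.\ \alpha\,t\cdot q\,t\,h$. The result is a homotopy
$\varepsilon_\alpha:\varphi\sim r$ with
\begin{equation}\label{eps}
  \varepsilon_\alpha\,(\node t)\equiv
  \alpha\,t\cdot q\,t\,(\varepsilon_\alpha\circ\widetilde{t}\,).
\end{equation}
In the other direction, for any $\varepsilon:\varphi\sim r$ define
$\rho\,\varepsilon:E\,\varphi$ by
\[
  \rho\,\varepsilon\,t := \varepsilon\,(\node t)\cdot
  \bigl(q\,t\,(\varepsilon\circ\widetilde{t}\,)\bigr)^{-1}.
\]
By (\ref{eps}),
\[
  \rho\,\varepsilon_\alpha\,t\equiv
  \bigl(\alpha\,t\cdot q\,t\,(\varepsilon_\alpha\circ\widetilde{t}\,)\bigr)\cdot
  \bigl(q\,t\,(\varepsilon_\alpha\circ\widetilde{t}\,)\bigr)^{-1}
  =\alpha\,t ,
\]
so $\rho\,\varepsilon_\alpha=\alpha$ by function extensionality. Summing over
$\varphi$, we find that $\sum_\varphi E\,\varphi$ is a retract of
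$\sum_\varphi\varphi\sim r$. Hence it is contractible by (F1).
\end{proof}

\begin{theorem}[Gylterud--Stenholm]\label{initial}
For every $n:\mathbb{N}$ and every $\Pn$-algebra $(X,m)$, the type of
homomorphisms from $(\Vn,\supn)$ to $(X,m)$ is contractible.
\end{theorem}

\begin{proof}
Take the constant family $B\,x:=X$ and the step $s\,t\,g:=m\,(\im g)$. Then
\begin{align}
  \sum_{\varphi:\Vn\to X}\ \prod_{t:\Pn\Vn}\varphi\,(\supn t)=m\,(\Pn\varphi\,t)
  &\;\equiv\;\sum_{\varphi:\Vn\to X}\ \prod_{t:\Pn\Vn}
      \varphi\,(\node(e\,t))=s\,(e\,t)\,(\varphi\circ\widetilde{e\,t})
      \label{unfold}\\
  &\;\simeq\;\sum_{\varphi:\Vn\to X}E\,\varphi .\label{reindex}
\end{align}
Step (\ref{unfold}) unfolds the definitions, and step (\ref{reindex}) is (F3) for
the equivalence $e$, followed by (F2). The last type is contractible by
Proposition \ref{unique}.
\end{proof}

\noindent\textbf{Remark:} The proofs of Proposition \ref{unique} and Theorem
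\ref{initial} also cover $n=\infty$. There we take
$\Node:=\sum_{A:U}(A\to\Vinf)$, $\node:=\supinf$ and $\im g:=(A,g)$. The map $e$
is the identity, and Lemma \ref{induction} is the induction principle of the
W-type.

\subsection{Properties}

The set-theoretic axioms for $\Vn$ are derived in \cite[Section 6.4]{umst} from
local smallness, the fixed-point property and an elimination principle for
$\supn$. The first is Proposition \ref{small}. The other two were not needed
above, but are now quickly obtained.

\begin{corollary}\label{fixed}
The map $\supn:\Pn\Vn\to\Vn$ is an equivalence.
\end{corollary}

\begin{proof}
Lemma \ref{induction} for the constant family $\Node$ and the step
$\lambda t\,g.\,t$ gives $d:\Vn\to\Node$ with $d\,(\node t)\equiv t$. The same
lemma with the step $\lambda t\,h.\,\refl$ gives $\node(d\,x)=x$ for all $x$. So
$\node$ is an equivalence, and hence so is $\node\circ e$.
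\end{proof}

\begin{corollary}\label{elim}
Given $B:\Vn\to\Type$ and
$s':\prod_{t:\Pn\Vn}\bigl(\prod_{a:\overline{t}}B\,(\widetilde{t}\,a)\bigr)
\to B\,(\supn t)$, the following type is contractible:
\[
  \sum_{\varphi:\prod_{x:\Vn}B\,x}\ \prod_{t:\Pn\Vn}
  \varphi\,(\supn t)=s'\,t\,(\varphi\circ\widetilde{t}\,).
\]
\end{corollary}

\begin{proof}
By (F3) there is a step $s$ with $s\circ e=s'$, so it is enough to prove the
statement for $s\circ e$. In that case the type is equivalent to
$\sum_\varphi E\,\varphi$, as in step (\ref{reindex}), and Proposition
\ref{unique} applies.
\end{proof}

\section{Conclusion and future work}

We have derived the initiality of $\Vn$ from one lemma about fibers, one
induction principle and one retraction. Compared with \cite{umst}, the proof does
without
\begin{itemize}
\item the inverse of $\supn$,
\item the transported eliminator and the equivalence induction for its
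  computation rule,
\item the action of $\Pn$ on homotopies and its value at the trivial homotopy,
\item the characterisation of paths between homomorphisms, and
\item the coherence calculation required by that characterisation.
\end{itemize}

\subsection{Related work}

Theorem \ref{initial} and the definition of $\Vn$ are due to Gylterud and Stenholm
\cite{umst}. Later papers \cite{category,terminal} quote the theorem from there,
and we know of no other proof of it. The clause in Lemma \ref{induction} is a
dependent version of their recursor, which also computes definitionally. Indexing
the step by $\Node$ is what makes the dependent version go through without a
transport.

Awodey, Gambino and Sojakova \cite{ags} proved that an algebra for a polynomial
functor is homotopy-initial precisely when it has an induction principle. Their
proof of initiality describes paths between homomorphisms as algebra 2-cells, and
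the proof in \cite{umst} has the same shape. The retraction which replaces this
description comes from Escard\'o's treatment of the natural numbers
\cite{escardo}. Proposition \ref{unique} adapts it to dependent functions on
iterative trees.

In ordinary category theory, a coalgebra on which every recursion equation has a
unique solution is called recursive, and a recursive fixed-point is an initial
algebra. This theory goes back to Osius and Taylor; see \cite{amm} for an account.
Proposition \ref{unique} is a homotopical statement of the same kind.

\subsection{Future work}

The proof of Proposition \ref{unique} uses nothing about $\Vn$ except Lemma
\ref{induction}. One may therefore ask whether a similar retraction shortens the
proofs of homotopy-initiality for higher inductive types \cite{sojakova}, where
the path constructors add further data to a homomorphism.

\begin{thebibliography}{99}

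\bibitem{aczel}
P.~Aczel. The type theoretic interpretation of constructive set theory. In
\emph{Logic Colloquium '77}, North-Holland, 1978.

\bibitem{amm}
J.~Ad\'amek, S.~Milius and L.~S.~Moss. On well-founded and recursive coalgebras.
arXiv:1910.09401.

\bibitem{ags}
S.~Awodey, N.~Gambino and K.~Sojakova. Homotopy-initial algebras in type theory.
\emph{Journal of the ACM} 63(6), 2017.

\bibitem{christensen}
J.~D.~Christensen. Non-accessible localizations. arXiv:2109.06670.

\bibitem{escardo}
M.~H.~Escard\'o. Introduction to univalent foundations of mathematics with Agda.
arXiv:1911.00580.

\bibitem{category}
D.~Gratzer, H.~R.~Gylterud, A.~M\"ortberg and E.~Stenholm. The category of
iterative sets in homotopy type theory and univalent foundations.
arXiv:2402.04893.

\bibitem{gylterud-iterative}
H.~R.~Gylterud. From multisets to sets in homotopy type theory. \emph{Journal of
Symbolic Logic} 83(3), 2018.

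\bibitem{gylterud-multisets}
H.~R.~Gylterud. Multisets in type theory. \emph{Mathematical Proceedings of the
Cambridge Philosophical Society} 169(1), 2020.

\bibitem{umst}
H.~R.~Gylterud and E.~Stenholm. Univalent material set theory. arXiv:2312.13024.

\bibitem{terminal}
H.~R.~Gylterud, E.~Stenholm and N.~Veltri. Terminal coalgebras and
non-wellfounded sets in homotopy type theory. \emph{Logical Methods in Computer
Science} 22(2), 2026.

\bibitem{rijke-join}
E.~Rijke. The join construction. arXiv:1701.07538.

\bibitem{rijke-intro}
E.~Rijke. \emph{Introduction to Homotopy Type Theory}. arXiv:2212.11082.

\bibitem{sojakova}
K.~Sojakova. Higher inductive types as homotopy-initial algebras.
arXiv:1402.0761.

\bibitem{hottbook}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
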